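\documentclass[prd,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\title{Landau diamagnetism of Fibonacci oscillators at arbitrary density:
exact magnetization and a single-crossing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Landau diamagnetism problem for Fibonacci oscillators with
parameters $q_1\ge q_2$ to all orders in the fugacity, and we compare the
magnetizations of different bosonic gases at equal density, temperature and
field. For $q_1\ge\sqrt2$, raising $q_1$ strengthens the diamagnetism at every
density. Raising $q_2$ strengthens it below a unique density and weakens it
above. For $q_1\ge\sqrt2$ and $q_2\ge1$, any two isotherms cross at most once,
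and two explicit inequalities are necessary and sufficient for one gas to be
more diamagnetic than another at all densities. The threshold $\sqrt2$ is
optimal. The zero-field susceptibility obeys the same ordering rules. The
degeneracy on the circle $q_1^2+q_2^2=1$, previously found at second order, is
lifted at third order.
\end{abstract}

\maketitle

\section{Introduction}

Landau diamagnetism \cite{landau} is a purely quantum effect, and it offers a
direct test of how particle statistics affects a measurable response. For the
ordinary ideal gases the pressure in a uniform field is known exactly
\cite{ac,bcl}, and Schafroth \cite{schafroth} showed that the condensed Bose
gas keeps a finite magnetization as the field tends to zero.

Deformed oscillator algebras give families of gases with adjustable
statistics. Their diamagnetism was studied with one deformation parameter in
Refs.~\cite{ozeren,bm,mb}. The two-parameter, or Fibonacci, oscillators
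\cite{cj,arik} were brought into the problem by Marinho, Brito and Chesman
\cite{mbc}, whose work is the closest to ours. They expanded to second order in
the fugacity, where the parameters enter only through $Q=q_1^2+q_2^2-1$. They
concluded that the deformation disappears on the circle $Q=0$ and that the
magnetization deepens as the deformation grows, which they interpreted as an
effect of impurities. The later treatment in Ref.~\cite{mb} is also a
second-order one.

More is known without a field. Daoud and Kibler \cite{dk} gave the
two-parameter distribution and its full fugacity series. Virial coefficients
and condensation were studied, with other prescriptions for the particle
number, in Refs.~\cite{algin,gr}. To our knowledge, no comparison of the
magnetizations of two Fibonacci gases beyond the dilute regime is available.

In this paper we obtain such a comparison, valid at every temperature, density
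and field. Summing the fugacity series is the easy step. The difficulty is that
two gases of equal density have different fugacities, which are known only
implicitly. We deal with this by combining the sign-counting method of Karlin
and Novikoff \cite{kn} with a convexity property of the inverse Langevin
function. The outcome is the Theorem of Sec.~\ref{order}. It determines the
effect of each parameter, shows that the two effects can be opposite, and
classifies all pairs of gases with $q_1\ge\sqrt2$ and $q_1\ge q_2\ge1$.

Section~\ref{alg} contains the algebra and the properties of its coefficients.
Section~\ref{fib} gives the exact thermodynamics and the comparison theorem,
and Sec.~\ref{con} contains our conclusions.

\section{Algebra of Fibonacci oscillators}
\label{alg}

Put $a=q_1^2$ and $b=q_2^2$. The bosonic Fibonacci oscillator is defined by
\cite{arik}
\be
cc^\dagger-a\,c^\dagger c=b^{N},\qquad [N,c^\dagger]=c^\dagger,\qquad
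[N,c]=-c,\qquad c^\dagger c=[N],
\ee
with the basic number $[k]=(a^k-b^k)/(a-b)$. By symmetry we take $a\ge b>0$.
On the diagonal $a=b$, formulas are understood as limits.

For a mode with Hamiltonian $(\epsilon-\mu)N$, let $z=e^{\beta\mu}$ and
$x=ze^{-\beta\epsilon}$. For $x<1/\max(1,a)$ the mean occupation is \cite{dk}
\be\label{occ}
\langle[N]\rangle=(1-x)\sum_{k\ge1}[k]x^k
=\frac{x(1-x)}{(1-ax)(1-bx)}=\sum_{k\ge1}f_kx^k,
\ee
where
\be\label{fk}
f_k=[k]-[k-1]=Aa^k+Bb^k,\qquad
A=\frac{a-1}{a(a-b)},\qquad B=\frac{1-b}{b(a-b)}.
\ee
In particular,
\be\label{f123}
f_1=1,\qquad f_2=Q=a+b-1,\qquad f_3=Q(Q+1)-ab,
\ee
so $f_2$ and $f_3$ determine $(a,b)$. With $p=1/a$, $r=b/a$, $s_0=0$ and
$s_k=1+r+\dots+r^{k-1}$, we also have
\be\label{uk}
u_k\equiv a^{-k}f_k=p\left[(1-p)s_{k-1}+r^{k-1}\right].
\ee
Thus all $f_k$ are positive when $a\ge1$.

We use the grand partition function of Ref.~\cite{mbc},
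\be\label{model}
\ln\Xi=-K\sum_i\left[A\ln(1-Kax_i)+B\ln(1-Kbx_i)\right],
\ee
with $K=1$ for bosons and $K=-1$ for their fermionic counterpart. We have fixed
its overall sign and normalization so that
$z\partial_z\ln\Xi=\sum_i\langle[N_i]\rangle$ for $K=1$. Equation~(\ref{model})
is the definition of the model, since the trace of the Boltzmann operator
itself is undeformed \cite{dk}.

Now let $(a,b)$ and $(\tilde a,\tilde b)$ be distinct pairs with
$a,\tilde a>1$. Their magnetizations will be compared through the sequence
\be
G_k=\frac1k\ln\frac{\tilde f_k}{f_k},\qquad k=1,2,\dots
\ee
It is not constant, because $G_1=0$ and $G_2,G_3$ cannot both vanish. We call a
sequence \emph{single-peaked} if, for each real $\theta$, the set
$\{k:G_k>\theta\}$ consists of consecutive integers. This set may be empty or
infinite, so monotone sequences are included. Let
\be
{\cal R}=\{(a,b):\ a\ge2,\ 1\le b\le a\}.
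\ee

\begin{lemma}\label{shape}
(a) If $a\ge2$ and $(\tilde a,\tilde b)$ equals $(ta,tb)$ or $(ta,b)$ with
$t>1$, then $G$ is nondecreasing.
(b) If $\tilde a=a$ and $\tilde b>b$, then $G$ is single-peaked.
(c) If both pairs lie in ${\cal R}$, then $G$ or $-G$ is single-peaked.
\end{lemma}

\begin{proof}
\emph{Dilation.} Under $(a,b)\to(ta,tb)$ the ratio $r$ is fixed and $p$ becomes
$p/t$. For $p\le1/2$, Eq.~(\ref{uk}) gives
\be\label{dp}
\partial_p\ln u_k=\frac1p-\frac{s_{k-1}}{(1-p)s_{k-1}+r^{k-1}}
>\frac1p-\frac1{1-p}\ge0 .
\ee
This positive quantity decreases with $k$, because $s_{k-1}/r^{k-1}$ increases.
Hence $G_k=\ln t-k^{-1}\int_{p/t}^p\partial_p\ln u_k\,dp$ increases with $k$.

\emph{Raising $a$ when $b<1$.} Here $A,B>0$, and $\rho_k=Bb^k/f_k$ is positive
and decreasing in $k$. With $\eta=1/[a(a-1)]$, differentiation of
Eq.~(\ref{fk}) gives
\be
\frac1k\,\partial_a\ln f_k=\frac1a-\frac1k\left(\frac1{a-b}-\eta\right)
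-\rho_k\left(\frac1a+\frac\eta k\right).
\ee
For $a\ge2$ we have $a(a-1)>a-b$, so the right side increases with $k$.
Integrating over $a$ shows that $G$ is increasing.

\emph{The case $b,\tilde b\ge1$.} Extend Eq.~(\ref{fk}) to a function $f(k)$ of
real $k$, and put $\omega=\ln(a/b)$. For $b>1$, $f(k)$ is a positive constant
times $(ab)^{k/2}Y(k)$, where
\be
Y(k)=\frac2\omega\sinh\frac{\omega(k+\kappa)}2,\qquad
\kappa=\frac1\omega\int_{\ln b}^{\ln a}\frac{ds}{e^s-1}>0 .
\ee
Therefore $(\ln f)''=-Y^{-2}$ for $k\ge0$. This also holds for $b=1$ if we set
$Y=\infty$. The function $W(k)=k^2G'(k)$ has derivative
$k[\ln(\tilde f/f)]''$, and $f(0)=1/(ab)$. It follows that
\be\label{W}
W(k)=\ln\frac{\tilde a\tilde b}{ab}
+\int_0^k v\left[Y(v)^{-2}-\tilde Y(v)^{-2}\right]dv .
\ee

Suppose first that $\tilde a\tilde b=ab$ and $\tilde\omega>\omega$. The mean of
the convex function $1/(e^s-1)$ over an interval with fixed midpoint increases
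with the length of the interval. So $\tilde\kappa\ge\kappa$, and hence
$\tilde Y>Y$, $W>0$, and $G$ is increasing.

Next suppose that $a\ge2$, $\tilde a\tilde b\ge ab$ and
$\tilde\omega\ge\omega$. We can pass from the first pair to the second by a
dilation followed by a move of the kind just treated. The sequences $G$ of the
two moves add, so $G$ is nondecreasing. This includes
$(\tilde a,\tilde b)=(ta,b)$ with $b\ge1$, and completes (a).

For (c), label the pairs so that $\tilde\omega\ge\omega$. Only the case
$\tilde a\tilde b<ab$ remains. In that case $b>\tilde b\ge1$ and $W(0)<0$.
If $\tilde b=1$ or $\tilde\omega=\omega$, then $\tilde Y-Y$ has constant sign.
Otherwise the identity $Y'=(1+\omega^2Y^2/4)^{1/2}$ shows that $\tilde Y-Y$ has
positive slope at each of its zeros, so it changes sign at most once, from
negative to positive. In all cases $W$ first decreases and then increases,
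where either stage may be absent. Since $W(0)<0$, $W$ changes sign at most
once, from negative to positive. Thus $-G$ is single-peaked.

\emph{Raising $b$.} The power series of $(1-x)/(1-ax)$ has positive
coefficients. By Eq.~(\ref{occ}), $f_k$ is therefore strictly increasing in $b$
for $k\ge2$. So $G_1=0$ and $G_k>0$ for $k\ge2$, which settles $\theta\le0$.
For $\theta>0$ consider
\[
E(k)=e^{-\theta k}\tilde f(k)-f(k).
\]
It is a nonzero combination of at most four functions of the form $e^{\xi k}$,
or of the pair $e^{\xi k}$, $ke^{\xi k}$ and two other exponentials when
$\tilde b=a$. By Rolle's theorem it has at most three real zeros, counted with
multiplicity. We have $E(1)<0$, and $E(k)<0$ for large $k$ because
$\tilde f(k)/f(k)=O(k)$. If the integers with $E(k)>0$ were not consecutive,
$E$ would have at least four zeros. This proves (b).
\end{proof}

\section{Landau diamagnetism of Fibonacci oscillators}
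\label{fib}

Consider spinless particles of mass $m$ and charge $e$ in a uniform field
$H>0$. The Hamiltonian $({\bf p}-e{\bf A}/c)^2/2m$ has the levels
\be
\epsilon=\frac{\hbar^2k_z^2}{2m}+(2j+1)\mu_BH,\qquad j=0,1,\dots,
\ee
with $\mu_B=e\hbar/2mc$. Put $\gamma=\beta\mu_BH$ and
$\lambda=h/\sqrt{2\pi mk_BT}$. The degeneracy per unit area is
$eH/hc=2\gamma/\lambda^2$. We work in the bulk limit, and $H$ is the field
acting on the particles. Integrating Eq.~(\ref{model}) over $k_z$ gives the
pressure
\be\label{P}
\beta P\lambda^3=2\gamma K\sum_{j\ge0}\left[
A\Li_{3/2}\!\big(Kaz\,e^{-(2j+1)\gamma}\big)
+B\Li_{3/2}\!\big(Kbz\,e^{-(2j+1)\gamma}\big)\right].
\ee
For $K=-1$ this holds for all $z>0$. For $K=1$ it holds on the whole allowed
range $ze^{-\gamma}<1/\max(1,a)$. From now on we take $K=1$. Within this range
of $z$, the fermionic series follow by replacing $f_k$ with $(-1)^{k-1}f_k$.

\subsection{Exact $(q_1,q_2)$-deformed thermodynamic quantities}

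Expanding the polylogarithms and summing over $j$, we obtain
\be\label{w}
\beta P\lambda^3=\sum_{k\ge1}\frac{w_k}{k},\qquad
w_k=f_kz^k\tau_k,\qquad \tau_k=\frac{1}{k^{3/2}}\frac{k\gamma}{\sinh k\gamma}.
\ee
The series converges geometrically and may be differentiated term by term. Let
$\cL(t)=\coth t-1/t$ be the Langevin function, and write $L_k=\cL(k\gamma)$.
Since $\partial_\gamma\tau_k=-kL_k\tau_k$, the density $n$ and the
magnetization per unit volume $M=\partial P/\partial H$ are
\be\label{nM}
\nu\equiv n\lambda^3=\sum_kw_k,\qquad
\sigma\equiv-\frac{M\lambda^3}{\mu_B}=\sum_kw_kL_k .
\ee
The internal energy is $U/V=\frac32P-MH$. Eliminating $z$ at fixed density
gives the susceptibility
\be\label{chi}
\chi=-\frac{\beta\mu_B^2}{\lambda^3}\left[
\sum_kkw_k\big(\cL'(k\gamma)-L_k^2\big)
+\frac{\big(\sum_kkw_kL_k\big)^2}{\sum_kkw_k}\right].
\ee

We first look at the dilute limit. Inverting the series for $\nu$ gives
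\be\label{low}
\sigma=L_1\nu+Q\frac{\tau_2}{\tau_1^2}(L_2-L_1)\,\nu^2
+\left[f_3\frac{\tau_3}{\tau_1^3}(L_3-L_1)
-2Q^2\frac{\tau_2^2}{\tau_1^4}(L_2-L_1)\right]\nu^3+O(\nu^4).
\ee
On the circle $Q=0$ the quadratic term vanishes, but $f_3=-q_1^2q_2^2$ does
not. The degeneracy found in Ref.~\cite{mbc} is therefore a feature of the
truncation. Indeed, Eqs.~(\ref{f123}) and (\ref{low}) show that a single
isotherm $\sigma(\nu)$ determines both parameters.

If $a<1$, which includes that circle, the model is unstable in strong fields.
Letting $ze^{-\gamma}\to1$ and $\gamma\to\infty$, we find
\be
\frac{z\partial_z\nu}{2\gamma}
=\sum_k\frac{f_k\sqrt k\,(ze^{-\gamma})^k}{1-e^{-2k\gamma}}
\longrightarrow-\sum_k[k]\big(\sqrt{k+1}-\sqrt k\big)<0 ,
\ee
so the compressibility becomes negative. If $a=1$, then $f_k=b^{k-1}$, which
gives an ordinary Bose gas with rescaled fugacity and density. We therefore
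assume $a>1$ in what follows. Then all $w_k$ are positive, the compressibility
is positive, and $\cL(\gamma)<\sigma/\nu<1$.

For the dense limit put $y=aze^{-\gamma}\in(0,1)$. Then
\be\label{wy}
w_k=\frac{u_ky^k}{k^{3/2}}\,\frac{2k\gamma}{1-e^{-2k\gamma}},\qquad
\nu-\sigma=\sum_k\frac{u_ky^k}{k^{3/2}}\,\psi(k\gamma),\qquad
\psi(t)=\frac{2t\,[1-\cL(t)]}{1-e^{-2t}} .
\ee
The function $\psi$ is continuous and positive, with $\psi(0)=1$ and
$\psi(\infty)=2$. Since $u_k\ge p(1-p)$, the density $\nu$ increases from $0$
to $\infty$ as $y$ runs from $0$ to $1$. By the implicit function theorem,
$\sigma$ is smooth in $\nu$ and continuous in $(a,b)$, including on the
diagonal. Monotone convergence gives
\be\label{Delta}
\lim_{\nu\to\infty}(\nu-\sigma)=\Delta(\gamma)
\equiv\sum_k\frac{u_k}{k^{3/2}}\,\psi(k\gamma).
\ee
We call $\Delta$ the \emph{saturation deficit}. It measures how far the dense
gas falls short of $M=-n\mu_B$.

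For $b<a$ the $u_k$ are bounded and $\Delta$ is finite. On the diagonal,
$u_k\sim p(1-p)k$ and $\Delta=\infty$. There, with $y=e^{-s}$ and $s\to0$,
Eq.~(\ref{wy}) gives $\nu\sim\sqrt\pi\,\gamma\,p(1-p)s^{-3/2}$ and
$\nu-\sigma\sim2\sqrt\pi\,p(1-p)s^{-1/2}$. Hence
\be\label{diag}
\nu-\sigma\sim2\left[\pi p^2(1-p)^2\,\nu/\gamma\right]^{1/3}
\qquad(a=b,\ \nu\to\infty).
\ee

At zero field the deficit is the critical density for condensation,
\be
\nu_c=\Delta(0)=A\,\zeta(3/2)+B\Li_{3/2}(b/a),\qquad
k_BT_c=\frac{2\pi\hbar^2}{m}\left(\frac n{\nu_c}\right)^{2/3},
\ee
with $\nu_c=\infty$ and $T_c=0$ on the diagonal.

\subsection{Crossing of magnetization isotherms}

To compare two gases between the limits (\ref{low}) and (\ref{Delta}), we need
the following property of the Langevin function.

\begin{lemma}\label{convex}
Let $t(x)$ be the inverse of $\cL$ on $0<x<1$. For every $\ell<1$, the function
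$C(x)=(x-\ell)\,t(x)$ is strictly convex.
\end{lemma}

\begin{proof}
Write $C=(1-\ell)t-(1-x)t$. The Langevin function is strictly increasing and
strictly concave on $(0,\infty)$, so the first term is strictly convex. For the
second term,
\be
-\frac{d^2}{dx^2}\big[(1-x)t\big]
=\frac{2\cL'^2+(1-\cL)\cL''}{\cL'^3}
=\left(\frac{1-\cL}{\cL'}\right)^3\frac{d^2}{dt^2}\frac1{1-\cL}.
\ee
It therefore suffices to show that $1/(1-\cL)$ is convex. We have
\be
\frac1{1-\cL(t)}=t+\frac1{2F(2t)},\qquad
F(v)=\frac{e^v-1-v}{v^2}=\int_0^1(1-s)e^{vs}\,ds .
\ee
The inequality $(1/F)''\ge0$ reads $\langle s^2\rangle\le2\langle s\rangle^2$
for the probability density $(1-s)e^{vs}/F(v)$ on $[0,1]$. This is a standard
bound for log-concave densities \cite{bmp}. Their tail probability
$S(x)={\rm Prob}(s>x)$ is log-concave with $S(0)=1$, so
$S(x+x')\le S(x)S(x')$. Integrating over $x,x'>0$ gives
$\langle s^2\rangle/2\le\langle s\rangle^2$.
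\end{proof}

Fix $\gamma>0$, take two distinct gases, and put
$\Phi(\nu)=\tilde\sigma(\nu)-\sigma(\nu)$. Thus $\Phi>0$ means $\tilde M<M$,
that is, the second gas is the more diamagnetic one.

\begin{lemma}\label{cross}
(a) If $G$ is nondecreasing, then $\Phi>0$ at every density.
(b) If $G$ is single-peaked, then $\Phi'<0$ at every zero of $\Phi$. In
particular, $\Phi$ has at most one zero, and it changes sign there.
\end{lemma}

\begin{proof}
Let $z$ and $\tilde z$ be the fugacities at a common density, and put
$\theta=\ln(z/\tilde z)$. The differences
\be
D_k=\tilde w_k-w_k=w_k\big(e^{k(G_k-\theta)}-1\big)
\ee
satisfy $\sum_kD_k=0$ and $\sum_kD_kL_k=\Phi$. They do not all vanish, since
$G$ is not constant. So $I=\{k:D_k>0\}=\{k:G_k>\theta\}$ is neither empty nor
the set of all positive integers.

If $I=\{k>j\}$, choose $x_0\in(L_j,L_{j+1})$. Because $L_k$ is strictly
increasing, $\Phi=\sum_kD_k(L_k-x_0)>0$. This proves (a). In the same way,
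$I=\{k\le j\}$ implies $\Phi<0$.

Now let $G$ be single-peaked and $\Phi(\nu)=0$. By the preceding paragraph,
$I=\{i,\dots,j\}$ with $1<i\le j<\infty$. Take
\be
\ell=\frac{d\sigma}{d\nu}=\frac{\sum_kkw_kL_k}{\sum_kkw_k}<1
\ee
in Lemma~\ref{convex}, so that $C(L_k)=k\gamma(L_k-\ell)$ and
$\sum_kw_kC(L_k)=0$. Let $\Lambda$ be the affine function that agrees with $C$
at one point of $(L_{i-1},L_i)$ and one point of $(L_j,L_{j+1})$. By strict
convexity, $C(L_k)-\Lambda(L_k)$ is negative for $k\in I$ and positive for
$k\notin I$. Also $\sum_kD_k\Lambda(L_k)=0$, because $\sum_kD_k=0$ and
$\Phi=0$. Therefore
\be
0>\sum_kD_k\big[C(L_k)-\Lambda(L_k)\big]=\sum_k\tilde w_kC(L_k)
=\gamma\Big(\sum_kk\tilde w_k\Big)\left(\frac{d\tilde\sigma}{d\nu}-\ell\right).
\ee
This says that $\Phi'(\nu)<0$.
\end{proof}

\subsection{Dependence of the magnetization on $q_1$ and $q_2$}
\label{order}

We can now state the main result.

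\begin{theorem}
Fix $T>0$ and $H>0$. Consider two distinct bosonic Fibonacci gases at the same
density, with $q_1\ge q_2>0$ and $q_1>1$, and likewise for
$(\tilde q_1,\tilde q_2)$.
\begin{enumerate}
\item[(i)] Let $q_1\ge\sqrt2$. If the second gas is obtained by raising $q_1$
alone, or by raising both parameters by a common factor, then $\tilde M<M$ at
every density.
\item[(ii)] If $\tilde q_1=q_1$ and $\tilde q_2>q_2$, there is a unique density
$n_*>0$ such that $\tilde M<M$ for $n<n_*$ and $\tilde M>M$ for $n>n_*$.
\item[(iii)] Let $q_1,\tilde q_1\ge\sqrt2$ and $q_2,\tilde q_2\ge1$. Then
$\tilde M<M$ at every density if and only if
\be\label{crit}
\tilde Q\ge Q\qquad\mbox{and}\qquad\tilde\Delta(\gamma)\le\Delta(\gamma),
\ee
where the value $\infty$ is allowed. If neither gas is more diamagnetic at
every density, the isotherms cross exactly once. The gas with the larger $Q$ is
then the more diamagnetic one below the crossing.
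\item[(iv)] Both (i) and (iii) fail if $\sqrt2$ is replaced by any smaller
number. For $1<q<\tilde q\le\sqrt2$, the gas $(\tilde q,\tilde q)$ is less
diamagnetic than $(q,q)$ at all sufficiently high densities. For small
$\varepsilon>0$, the isotherms of $(q,q)$ and $(\tilde q,\tilde q-\varepsilon)$
cross at least twice.
\end{enumerate}
\end{theorem}

\begin{proof}
By Eq.~(\ref{low}), $\Phi$ has the sign of $\tilde Q-Q$ at small $\nu$ whenever
$\tilde Q\ne Q$. By Eq.~(\ref{Delta}), $\Phi\to\Delta-\tilde\Delta$ as
$\nu\to\infty$, unless both gases lie on the diagonal.

Part (i) follows from Lemmas~\ref{shape}(a) and \ref{cross}(a).

In (ii) we have $\tilde Q>Q$. Also $\Delta$ is finite and
$\tilde\Delta>\Delta$, since $u_k$ increases strictly with $b$ for $k\ge2$. So
$\Phi$ is positive at low density and negative at high density.
Lemmas~\ref{shape}(b) and \ref{cross}(b) show that its zero is unique.

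For (iii), apply Lemmas~\ref{shape}(c) and \ref{cross}(b), exchanging the gases
if necessary. They show that $\Phi$ has at most one zero and changes sign
there. If both gases lie on the diagonal, the claim follows from (i), so we
assume they do not. The two limits of $\Phi$ show that (\ref{crit}) is
necessary.

If both inequalities in (\ref{crit}) are strict, $\Phi$ is positive near both
ends and hence has no zero. In general, (\ref{crit}) implies that
$\tilde\Delta$ is finite. Multiply $\tilde a$ and $\tilde b$ by $1+\delta$ with
$\delta>0$. The pair stays in ${\cal R}$, $\tilde Q$ strictly increases, and
$\tilde\Delta$ strictly decreases by Eq.~(\ref{dp}). The perturbed $\Phi$ is
thus positive, and letting $\delta\to0$ gives $\Phi\ge0$. A zero would be a
change of sign, so $\Phi>0$.

If (\ref{crit}) holds in neither order, then $\tilde Q-Q$ and
$\tilde\Delta-\Delta$ are nonzero and have the same sign. So $\Phi$ has
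opposite signs at the two ends, and it has exactly one zero.

For (iv), we have $1/2\le\tilde p<p<1$, so $\tilde p(1-\tilde p)>p(1-p)$.
Equation~(\ref{diag}) then gives $\Phi(\nu)<0$ for all large $\nu$. Fix one
such $\nu_0$, and lower $\tilde q_2$ by a small $\varepsilon$. By continuity we
still have $\Phi(\nu_0)<0$ and $\tilde Q>Q$. Now, however,
$\tilde\Delta<\Delta=\infty$. Thus (\ref{crit}) holds and $\Phi$ is positive
near both ends, while it is negative at $\nu_0$.
\end{proof}

For example, the gases $(q_1,q_2)=(2,1)$ and $(2,2)$ have $Q=4$ and $Q=7$. The
second-order theory ranks $(2,2)$ as the more diamagnetic. By (ii), at any
temperature and field this ranking is correct below one density and reversed at
all higher densities.

\subsection{Zero-field susceptibility}

For $H=0$ and $\nu<\nu_c$, Eq.~(\ref{chi}) reduces to
\be
\chi_0=-\frac{\beta\mu_B^2}{3\lambda^3}\,X(\nu),\qquad
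X=\sum_kkw_k,\qquad w_k=\frac{f_kz^k}{k^{3/2}} .
\ee
Parts (i)--(iii) of the Theorem hold for $\chi_0$ in place of $M$, on the
interval $0<\nu<\min(\nu_c,\tilde\nu_c)$, with $\Delta$ replaced by $\nu_c$.

To see this, set $\Phi=\tilde X-X$ and replace $L_k$ by $k$ in
Lemma~\ref{cross}. The function $C$ becomes $k(k-\ell)$, which is strictly
convex for every $\ell$, so the lemma still holds. At low density,
$X=\nu+2^{-3/2}Q\nu^2+O(\nu^3)$. At a finite $\nu_c$, $X$ diverges, because
$\sum_ku_kk^{-1/2}=\infty$. Hence, if $\nu_c\ne\tilde\nu_c$, the sign of $\Phi$
at the upper end of the interval is that of $\nu_c-\tilde\nu_c$. These are the
two boundary signs used in the proof of the Theorem. The dilation argument also
applies, since a finite $\tilde\nu_c$ decreases continuously and strictly under
it.

In the region ${\cal R}$ the criterion can thus be stated in terms of the
condensation temperature:
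\be
\tilde\chi_0<\chi_0\ \mbox{ for all }T>\max(T_c,\tilde T_c)
\quad\Longleftrightarrow\quad
\tilde Q\ge Q\ \mbox{ and }\ \tilde T_c\ge T_c .
\ee

\section{Conclusions}
\label{con}

We have extended the second-order treatment of Ref.~\cite{mbc} to all
temperatures, densities and fields. The exact magnetization is a weighted sum
of the Langevin functions $\cL(k\gamma)$. It determines both deformation
parameters, so no degeneracy survives on the circle $q_1^2+q_2^2=1$.

The statement that deformation deepens the magnetization holds at all densities
for the larger parameter once $q_1\ge\sqrt2$. For the smaller parameter it
holds only up to a unique crossover density. If the parameters are used to
model impurities, they cannot be merged into a single measure of disorder. For
$q_1\ge\sqrt2$ and $q_2\ge1$ two numbers are enough: $Q$ and the saturation
deficit decide whether two isotherms are ordered or cross once.

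Our comparison results concern the bosonic gas. We have not classified
arbitrary pairs with $q_2<1$ or $q_1<\sqrt2$. Part (iv) of the Theorem shows
that the latter range must allow more than one crossing.

\end{document}
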